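\documentclass[letterpaper,12pt]{amsproc}
\usepackage{amsmath,amssymb,anysize,times,hyperref}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{const}[thm]{Construction}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\eppa}{\operatorname{eppa}}
\newcommand{\Wr}{\operatorname{wr}}
\newcommand{\F}{\mathbb{F}}

\title{Graphs that extend every partial automorphism of a subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a finite graph. An \textit{EPPA-witness} for $\Gamma$ is a finite graph that contains $\Gamma$ as an induced subgraph and in which every isomorphism between induced subgraphs of $\Gamma$ extends to an automorphism. Hrushovski proved in 1992 that witnesses exist and asked how large they must be. We show that, when $n$ is sufficiently large, there is a graph on $n$ vertices all of whose witnesses have more than $n2^{n-7}$ vertices. Since $n2^{n-1}$ vertices are known to suffice, this answers the question up to a constant factor. Finally, we show that almost every graph on $n$ vertices requires a witness of exponential size.
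\end{abstract}

\maketitle

\section{Introduction}

Throughout, graphs are finite and simple, groups are finite, and logarithms are to base $2$. A \textit{partial automorphism} of a graph $\Gamma$ is an isomorphism between two of its induced subgraphs. A graph $\Sigma$ is an \textit{EPPA-witness} for $\Gamma$ if $\Gamma$ is an induced subgraph of $\Sigma$ and every partial automorphism of $\Gamma$ is the restriction of an automorphism of $\Sigma$. (The letters stand for the extension property for partial automorphisms.) We write $\eppa(\Gamma)$ for the least number of vertices in a witness for $\Gamma$, and $\eppa(n)$ for the maximum of $\eppa(\Gamma)$ over all graphs on $n$ vertices. The notion is due to Hrushovski \cite{Hr}, whose theorem that witnesses exist is a key step in the proof of the small index property for the countable random graph \cite{HHLS}.

Hrushovski placed $\eppa(n)$ between roughly $2^{n/2}$ and $(2n2^n)!$ and asked for better estimates. The upper bound was reduced to $2^{O(n\log n)}$ by Herwig and Lascar \cite{HL}, and to $n2^{n-1}$ by Hubi\v{c}ka, Kone\v{c}n\'y, and Ne\v{s}et\v{r}il \cite{HKN} and, independently, by Andr\'eka and N\'emeti. Bradley-Williams, Cameron, Hubi\v{c}ka, and Kone\v{c}n\'y \cite{BCHK} then gave a lower bound of order $2^n/\sqrt n$, which left a gap of order $n^{3/2}$.

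Our aim is to close this gap. Section \ref{sect:background} collects the results on permutation groups that we use, and Section \ref{sect:constructions} constructs both small witnesses and a graph that has none. In Sections \ref{sect:local}--\ref{sect:lower} we prove the following result.

\begin{thm}\label{thm:main}
For all sufficiently large $n$,
\[ n2^{n-7}<\eppa(n)\le n2^{n-1}. \]
In particular, $\eppa(n)=\Theta(n2^n)$.
\end{thm}

The strategy comes from work of Schaefer and Swartz \cite{SS} on \textit{permutable matchings}, that is, matchings whose stabilizer induces the full symmetric group on their edges. They bound the degree of an arc-transitive graph containing such a matching by locating the alternating composition factor that it creates, and they reduce to basic cases by taking normal quotients. In a witness for $\Gamma$, every independent set of $\Gamma$ is permutable in the same sense, so a large alternating group must be involved in some composition factor. If that factor is classical, then linear algebra shows that the witness is large. If it is alternating, then either the witness is large or a normal quotient does the same job on fewer points. Where \cite{SS} follows the factor through stabilizers along a path, we use a theorem of Babai \cite{Babai}, whose numerical threshold is precise enough to detect the factor $n$.

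The graph used for Theorem \ref{thm:main} is highly symmetric, so it is natural to ask what happens for a typical graph. To our knowledge, only polynomial lower bounds were known; see \cite{BCHK}, where the question of superpolynomial growth is raised. Section \ref{sect:random} contains the proof of the following theorem.

\begin{thm}\label{thm:random}
For each $p\in(0,1)$ there is $\delta>0$ with the following property. If $\Gamma$ is the random graph on $n$ vertices with edge probability $p$, then $\eppa(\Gamma)>2^{\delta n}$ with probability tending to $1$. Hence $\eppa(\Gamma)=2^{\Theta(n)}$ for almost all graphs $\Gamma$.
\end{thm}

Both proofs depend on the classification of finite simple groups. We determine neither the best constant in Theorem \ref{thm:main} nor the best $\delta$ in Theorem \ref{thm:random}.

\section{Background}\label{sect:background}

This section fixes notation and states the results that are quoted later.

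\subsection{Permutation groups}

Let $G$ act on $\Omega$ and let $\Delta\subseteq\Omega$. The setwise and pointwise stabilizers of $\Delta$ are $G_\Delta$ and $G_{(\Delta)}$, and $H^\Delta$ is the group induced on $\Delta$ by $H\le G_\Delta$. We call $\Delta$ \textit{permutable} if $G_\Delta^\Delta=\Sym(\Delta)$. A map $T$ from $\Omega$ to the subsets of another $G$-set is \textit{equivariant} if $T(\omega^g)=T(\omega)^g$ for all $\omega$ and $g$. A \textit{section} of $G$ is a quotient of a subgroup. We often use the fact that a simple section of $G$ is a section of some composition factor of $G$.

A group $H\le\Sym(\Lambda)$ has \textit{support} $S$ if $|S|<|\Lambda|/2$, $H$ preserves $S$, and $H\ge\Alt(\Lambda\setminus S)$. For $|\Lambda|\ge5$ the support is unique when it exists, being the complement of the largest orbit.

\begin{lem}\label{lem:support}
Let $m=|\Lambda|$ be sufficiently large. A group $H\le\Sym(\Lambda)$ has a support if either
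\begin{itemize}
\item[(i)] $H$ is a subgroup of $\Alt(\Lambda)$ of index at most $2^{0.95m}$, or
\item[(ii)] $H$ has a section $A_b$ with $b>m/2$.
\end{itemize}
\end{lem}

\begin{proof}
By \cite[Theorem 5.2A]{DM}, for $m\ge10$ a subgroup of $A_m$ of index less than $\frac12\binom{m}{\lfloor m/2\rfloor}$ has a support. This gives (i).

In case (ii), $H$ has an orbit $O$ such that $H^O$ has a section $A_b$, and so $|O|>m/2$. The group $H^O$ is primitive, since otherwise it lies in $S_e\Wr S_{e'}$ with $e,e'<b$. A primitive group of degree at most $m$ that does not contain the alternating group has order less than $4^m$ \cite{PrS}, so $H^O\ge\Alt(O)$. Since $|\Lambda\setminus O|<b$, the group $H_{(\Lambda\setminus O)}$ still has a section $A_b$. It is normal in $H^O$, and hence contains $\Alt(O)$.
\end{proof}

\begin{lem}[{Unaffected stabilizer theorem \cite{Babai}}]\label{lem:babai}
Let $H\le\Sym(\Omega)$, and let $\phi:H\to A_b$ be an epimorphism, where $b>\max\{8,2+\log|\Omega|\}$. If $D=\{\omega\in\Omega:H_\omega^\phi=A_b\}$, then $H_{(D)}^\phi=A_b$.
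\end{lem}

A primitive group $P$ is \textit{large base} if $A_m^l\le P\le S_m\Wr S_l$, acting on $l$-tuples of $k$-subsets of an $m$-set, where $1\le k\le m/2$. We write $I(P)$ for the greatest length of a sequence of points in which each point is moved by the pointwise stabilizer of its predecessors. The next lemma is needed only in Section \ref{sect:random}.

\begin{lem}\label{lem:few}
\begin{itemize}
\item[(i)] {\rm\cite{KRD}} If $P$ is primitive of degree $r\ge2$ and is not large base, then $I(P)<5\log r$.
\item[(ii)] {\rm\cite{PyS}} For an absolute constant $c_0$ and all $r\ge2$, there are at most $r^{c_0\log r}$ primitive groups of degree at most $r$, up to permutation isomorphism.
\end{itemize}
\end{lem}

\subsection{Classical groups}

We write $\Or(Q)'$ for the derived subgroup of the isometry group of a quadratic form $Q$. The \textit{natural groups} over $\F_2$ are $\SL_d(2)$, $\Sp_d(2)$, $\Or^\pm_d(2)$, and $\Or^\pm_d(2)'$.

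\begin{lem}\label{lem:classical}
The following hold when $b$ and $d$ are sufficiently large.
\begin{itemize}
\item[(i)] If $A_b$ is a section of a finite subgroup of $\GL_e(F)$, where $F$ is a field, then $e\ge(2b-6)/3$.
\item[(ii)] If a simple classical group has natural module $F^d$, then its proper subgroups have index at least $|F|^{d-3}$.
\item[(iii)] Let $P$ be primitive and almost simple of degree less than $2^{2d-10}$, with classical socle having natural module $\F_2^d$. Then $P$ is a natural group. It acts on an orbit of nonzero vectors of the natural module or its dual, or else $P=\Sp_d(2)$ acts on the quadratic forms of one type that polarize to its alternating form. The degree is at least $2^{d-2}$.
\item[(iv)] An irreducible group $H\le\GL_d(2)$ is a natural group, or is $A_c$ or $S_c$ on the fully deleted permutation module with $c\in\{d+1,d+2\}$, or has order less than $2^{3d}$, or lies in one of
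\[ \Gamma\mathrm{L}_{d/r}(2^r),\quad \GL_e(2)\Wr S_{d/e},\quad \GL_e(2)\otimes\GL_{d/e}(2),\quad \GL_e(2)\Wr S_r\ \ (e^r=d), \]
where $r\ge2$ and $2\le e\le d/2$.
\end{itemize}
\end{lem}

For (i), see \cite[Theorem 5.7A]{DM}, and for (ii), see \cite[Table 5.2.A]{KL}. Parts (iii) and (iv) are the case $q=2$ of Aschbacher's theorem \cite{Asch} combined with Liebeck's order bound \cite{Liebeck}; the orders of the geometric subgroups are listed in \cite[Chapter 4]{KL}.

\subsection{Realizations and their quotients}

A quotient of a witness need not be a witness, so we work with group actions. Let $\Gamma$ have vertex set $V$. A \textit{realization} of $\Gamma$ is a triple $(G,\Omega,f)$, where $G\le\Sym(\Omega)$ and $f:V\to\Omega$, such that every partial automorphism $\varphi$ is \textit{induced} by some $g\in G$. This means that $f(\alpha)^g=f(\alpha^\varphi)$ for all $\alpha$ in the domain of $\varphi$.

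The pairs $(f(\alpha),f(\beta))$ with $\alpha\sim\beta$ then lie in one $G$-orbit, and so do those with $\alpha,\beta$ distinct and nonadjacent. The realization is \textit{separating} if these two orbits are different, and \textit{minimal} if it is separating and $|\Omega|$ is as small as possible. A witness $\Sigma$ gives a separating realization with $G=\Aut(\Sigma)$. Thus $\eppa(\Gamma)\ge|\Omega|$ for a minimal realization.

Every $G$-invariant partition of $\Omega$ gives a quotient realization. When the parts are the orbits of a normal subgroup, we call it a \textit{normal quotient}.

\begin{lem}\label{lem:minimal}
Suppose that $\Gamma$ has an induced path on three vertices and that its complement is connected. Let $(G,\Omega,f)$ be a minimal realization.
\begin{itemize}
\item[(i)] $G$ is transitive.
\item[(ii)] There is a quotient realization $(P,\Delta,\bar f)$ with $P$ primitive and $\bar f$ injective.
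\item[(iii)] If $T$ is equivariant and $T(f(\alpha))\cap T(f(\beta))=K$ for all distinct $\alpha,\beta\in V$, then $K\subseteq T(\omega)$ for every $\omega\in\Omega$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $f(V)\subseteq\Omega'\subseteq\Omega$ and that $G_{\Omega'}$ induces every partial automorphism defined on at least two vertices. Every vertex has a nonneighbor, so the remaining partial automorphisms are restrictions of these. Hence $\Omega'$ carries a separating realization, and $\Omega'=\Omega$ by minimality.

For (i), apply this to the orbit containing $f(V)$. For (iii), apply it to $\{\omega:K\subseteq T(\omega)\}$, noting that an element inducing a map on two or more vertices preserves $K$.

The same observation shows that $f(V)$ lies in no proper block. Since $f$ is not constant, $|\Omega|\ge2$, and a system of maximal proper blocks gives a primitive quotient in which $\bar f$ is not constant. If $\bar f$ identified one nonadjacent pair, it would identify all such pairs and be constant. If it identified one adjacent pair, it would identify all such pairs, and hence the ends of an induced path on three vertices. So $\bar f$ is injective.
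\end{proof}

\section{Constructions of witnesses}\label{sect:constructions}

We begin with the construction from \cite{HKN} that gives the upper bound, and we include its short proof.

\begin{const}\label{const:valuation}
Let $|V|=n$. The vertices of $\Sigma_V$ are the pairs $(\alpha,\chi)$ with $\alpha\in V$ and $\chi:V\setminus\{\alpha\}\to\F_2$. Two vertices $(\alpha,\chi)$ and $(\beta,\chi')$ are adjacent if and only if $\alpha\ne\beta$ and $\chi(\beta)\ne\chi'(\alpha)$.
\end{const}

\begin{prop}[\cite{HKN}]\label{prop:upper}
The graph $\Sigma_V$ is a witness for every graph $\Gamma$ on $V$. Hence $\eppa(n)\le n2^{n-1}$.
\end{prop}

\begin{proof}
Order $V$, and set $\chi_\alpha(\beta)=1$ exactly when $\beta<\alpha$ and $\beta\sim\alpha$. Then $\alpha\mapsto(\alpha,\chi_\alpha)$ embeds $\Gamma$ as an induced subgraph. The group $\Sym(V)$ acts on $\Sigma_V$. Each pair $\{\beta,\gamma\}$ also gives an automorphism, its \textit{flip}, which changes $\chi(\gamma)$ at all vertices $(\beta,\chi)$ and $\chi(\beta)$ at all vertices $(\gamma,\chi)$.

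Extend a partial automorphism $\varphi$ to a permutation of $V$. If $\beta=\alpha^\varphi$, this permutation sends $(\alpha,\chi_\alpha)$ to some $(\beta,\chi)$. Let $D(\beta)$ be the set on which $\chi$ and $\chi_\beta$ differ. For $\beta,\gamma$ in the image of $\varphi$, we have $\gamma\in D(\beta)$ if and only if $\beta\in D(\gamma)$, because $\varphi$ preserves adjacency and nonadjacency. Flipping each pair $\{\beta,\gamma\}$ with $\gamma\in D(\beta)$ once now gives an extension of $\varphi$.
\end{proof}

Many graphs have smaller witnesses, as the following standard use of Witt's lemma shows.

\begin{const}\label{const:symplectic}
Suppose that the adjacency matrix of $\Gamma$ has nullity $z$ over $\F_2$. Regard it as an alternating form on $\F_2^V$, and embed this space in a nondegenerate symplectic space of dimension $n+z$. Join two vectors of that space when the form takes the value $1$ on them.
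\end{const}

A partial automorphism of $\Gamma$ is an isometry between subspaces, so it extends, and $\eppa(\Gamma)\le2^{n+z}$. The lower bound in \cite{BCHK} comes from an independent set of size $n-1$ together with a vertex adjacent to half of it. The complement of that graph has $z\le2$, and complementary graphs have complementary witnesses, so that graph cannot give the factor $n$. We therefore add a clique, which makes both nullities large.

\begin{const}\label{const:hard}
Let $t=\lceil n^{1/4}\rceil$ and $a=n-t-2$. The graph $\Gamma_n$ consists of an independent set $I$ of size $a$, a clique $C$ of size $t$, and two further vertices $\nu,\nu'$. Both $\nu$ and $\nu'$ are joined to the same $\lfloor a/2\rfloor$ vertices of $I$, and there are no other edges.
\end{const}

\section{The local structure of a group with alternating factors}\label{sect:local}

In this section $G$ is transitive on $\Omega$ and also acts on a set $\Lambda=\Lambda_1\cup\dots\cup\Lambda_l$. We assume that $G$ permutes the disjoint parts $\Lambda_j$, each of size $m\ge5$, and that $G^\Lambda\ge\prod_j\Alt(\Lambda_j)$. This is the situation when $G$ has a large base quotient.

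If $T$ is equivariant and $T_j(\omega):=T(\omega)\cap\Lambda_j$ has size less than $m/2$ for every $j$, then
\begin{equation}\label{eq:count}
|\Omega|\ \ge\ |\{T(\tau):\tau\in\Omega\}|\ \ge\ \prod_j\binom{m}{|T_j(\omega)|}\ \ge\ 3^{|T(\omega)|}.
\end{equation}
The last step uses $\binom{2s+1}{s}\ge3^s$. Also, no point of $\Lambda$ lies in every set $T(\omega)$, so for such a map the set $K$ in Lemma \ref{lem:minimal}(iii) is empty.

For $Y\subseteq\Lambda_j$, let $A(Y)$ be the group of elements of $G$ that fix $\Lambda\setminus Y$ pointwise and induce an even permutation of $Y$. We say that $G$ \textit{has supports} if, for all $\omega$ and $j$, the group induced on $\Lambda_j$ by $A(\Lambda_j)_\omega$ has a support $S_j(\omega)$. The map $S(\omega):=\bigcup_jS_j(\omega)$ is then equivariant. Two points are \textit{apart} if their supports are disjoint.

\begin{prop}\label{prop:quotient}
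Suppose that $G$ has supports, that $|S_j(\omega)|\le\sigma$ for all $\omega$ and $j$, and that at most $F$ points have any given support. Here $\sigma$ is a positive integer, and we assume that
\[ m\ge10\sigma\quad\text{and}\quad m-3\sigma>\max\{8,\,3+\log F\}. \]
Then $G$ has a normal subgroup $N\ne1$ with the following property. If $\omega,\tau$ are apart, and $\omega'\in\omega^N$ and $\tau'\in\tau^N$ are apart, then $(\omega,\tau)$ and $(\omega',\tau')$ lie in the same $G$-orbit.
\end{prop}

\begin{proof}
For $Y\subseteq\Lambda_j$, let $L(Y)$ be the subgroup of $A(Y)$ fixing every point whose support misses $Y$. We first show that
\begin{equation}\label{eq:local}
L(Y)^Y=\Alt(Y)\quad\text{whenever }|Y|\ge m-3\sigma.
\end{equation}
Let $O$ be an $A(Y)$-orbit of points whose supports miss $Y$. These points all have the same support, so $|O|\le F$, and hence $|Y|>2+\log(|O|+|Y|)$. By the definition of support, the stabilizer in $A(Y)$ of a point of $O$ induces $\Alt(Y)$. Lemma \ref{lem:babai}, applied to the action on the disjoint union of $O$ and $Y$, shows that the kernel of $A(Y)$ on $O$ induces $\Alt(Y)$. If two normal subgroups of $A(Y)$ induce $\Alt(Y)$, then so does their commutator, and hence their intersection. Intersecting over all $O$ gives \eqref{eq:local}.

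We deduce the following statement.
\begin{itemize}
\item[$(*)$] Let $\tau$ be apart from $\omega_1$ and $\omega_2$, and let $Z\subseteq\Lambda$ satisfy $|\Lambda_j\setminus Z|\ge3\sigma$ for all $j$. Then some $\rho\in G$ fixes $\omega_1$ and $\omega_2$ and satisfies $S(\tau^\rho)\cap Z=\varnothing$.
\end{itemize}
Indeed, put $Y_j=\Lambda_j\setminus(S(\omega_1)\cup S(\omega_2))$. Then $S_j(\tau)\subseteq Y_j$ and $|Y_j\setminus Z|\ge\sigma$. By \eqref{eq:local}, an element of $L(Y_j)$ moves $S_j(\tau)$ off $Z$, and we take $\rho$ to be the product of these elements over all $j$.

Let $N$ be generated by the groups $L(Y)$ with $|Y|=m-3\sigma$. These groups are permuted by $G$, so $N$ is normal. By \eqref{eq:local}, $N^\Lambda=\prod_j\Alt(\Lambda_j)$, and in particular $N\ne1$.

We use $\equiv$ to indicate that two pairs lie in the same $G$-orbit. Write $\omega\approx\omega'$ if $(\omega,\tau)\equiv(\omega',\tau)$ for every $\tau$ that is apart from both. This relation is transitive. To see this, let $\omega\approx\omega'\approx\omega''$ and let $\tau$ be apart from $\omega$ and $\omega''$. By $(*)$, some $\rho$ fixing $\omega$ and $\omega''$ makes $\tau^\rho$ apart from all three points, and then
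\[ (\omega,\tau)\equiv(\omega,\tau^\rho)\equiv(\omega',\tau^\rho)\equiv(\omega'',\tau^\rho)\equiv(\omega'',\tau). \]

Next, let $g\in L(Y)$ with $|Y|=m-3\sigma$, and let $\tau$ be apart from $\omega$ and $\omega^g$. By $(*)$, some $\rho$ fixing $\omega$ and $\omega^g$ moves $S(\tau)$ off $Y$. Then $g$ fixes $\tau^\rho$, so $\rho g\rho^{-1}$ maps $(\omega,\tau)$ to $(\omega^g,\tau)$. Thus $\omega\approx\omega^g$, and by transitivity any two points in an $N$-orbit are related.

Finally, let $\omega,\tau,\omega',\tau'$ be as in the statement, and choose $\tau''\in\tau^N$ apart from both $\omega$ and $\omega'$. Then $(\omega,\tau)\equiv(\omega,\tau'')\equiv(\omega',\tau'')\equiv(\omega',\tau')$.
\end{proof}

\begin{cor}\label{cor:quotient}
Under the hypotheses of Proposition \ref{prop:quotient}, a separating realization $(G,\Omega,f)$ in which distinct vertices are mapped to points that are apart is not minimal.
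\end{cor}

\begin{proof}
The normal quotient by $N$ has fewer points, and the proposition shows that it is still separating.
\end{proof}

\section{Primitive groups with a large permutable set}\label{sect:primitive}

We now determine the primitive groups that can occur in Lemma \ref{lem:minimal}(ii) for a small realization of $\Gamma_n$.

\begin{prop}\label{prop:primitive}
Let $a$ be sufficiently large, and let $P$ be primitive on $\Delta$, where $|\Delta|\le2^{1.01a}$. If $\Delta$ has a permutable subset of size $a$, then one of the following holds.
\begin{itemize}
\item[(1)] $P$ is large base, with $m\ge a$, $k<m/2$, and $l<a/2$.
\item[(2)] $P$ acts by affine maps on a space $E$ of dimension $d$ over $\F_2$, the set $\Delta$ is an orbit of size at least $2^{d-2}$, and one of the following holds:
\begin{itemize}
\item[(a)] $P=\GL(E)$ or $P=\mathrm{AGL}(E)$;
\item[(b)] the linear parts of the elements of $P$ preserve a nondegenerate alternating form $B$, and for each $x\in\Delta$ there are a quadratic form $Q$ polarizing to $B$ and a vector $u$ such that, with $x$ as origin, $P_x$ contains every element of $\Or(Q)'$ fixing $u$;
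\item[(c)] $\Delta=E$, and a point stabilizer is $A_c$ or $S_c$ on the fully deleted permutation module, with $c\in\{d+1,d+2\}$.
\end{itemize}
\end{itemize}
\end{prop}

\begin{proof}
The group $P$ has a section $A_a$, and its point stabilizers have a section $A_{a-1}$.

Suppose first that $P$ is affine, of degree $p^d$. By Lemma \ref{lem:classical}(i), $d\ge(2a-6)/3$. Since $3^{2/3}>2^{1.05}$, we have $p=2$, and so $d\le1.01a$. Apply Lemma \ref{lem:classical}(iv) to a point stabilizer. Its order exceeds $2^{3d}$. The nonabelian composition factors of the four displayed groups are alternating of degree at most $d/2$ or linear of dimension at most $d/2$, so none of these groups has a section $A_{a-1}$. The remaining possibilities give (2), with $u=0$ in (b).

Now let the socle be $R^l$ with $R$ nonabelian simple. By the O'Nan--Scott theorem \cite{LPS}, either $|\Delta|\ge|R|^{l/2}$, or $P\le P_1\Wr S_l$ in product action, where $l\ge1$ and $P_1$ is primitive and almost simple with socle $R$. In both cases $|\Delta|\ge5^l$, so $l<a/2$. As $P\le\Aut(R)\Wr S_l$ and $\operatorname{Out}(R)$ is solvable, $A_a$ is a section of $R$. Hence $|R|>|\Delta|^2$, which leaves only the product action. Sporadic and exceptional groups have projective representations of bounded dimension, so $R$ is alternating or classical by Lemma \ref{lem:classical}(i).

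Let $R=A_m$, so that $m\ge a$. A point stabilizer $H$ of $R$ in the action of $P_1$ has a section $A_{a-1}$ and has index at most $2^{1.01a}$. It has a support, by Lemma \ref{lem:support}(i) if $m\ge1.1a$ and by Lemma \ref{lem:support}(ii) otherwise. The support is nonempty and is preserved by the corresponding point stabilizer in $P_1$, which is maximal. So $P_1$ acts on $k$-subsets with $k<m/2$, and (1) holds.

Finally, let $R$ be classical with natural module $F^d$. Then $d\ge(2a-6)/3$ and $|\Delta|\ge|F|^{l(d-3)}$, which forces $|F|=2$ and $l=1$. Since $|\Delta|<2^{2d-10}$, Lemma \ref{lem:classical}(iii) applies. For an action on vectors, we take $E$ to be the natural module or its dual and obtain (a), or (b) with $u=x$. For the action on forms, we take $E$ to be the affine space of all quadratic forms polarizing to $B$ and obtain (b) with $Q=x$ and $u=0$.
\end{proof}

\section{Witnesses for the graph $\Gamma_n$}\label{sect:lower}

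Throughout this section $n$ is sufficiently large and $(G,\Omega,f)$ is a minimal realization of the graph $\Gamma_n$ of Construction \ref{const:hard}. We assume, for a contradiction, that
\[ |\Omega|\le n2^{n-7}. \]
Then $|\Omega|\le2^{1.01a}$. Let $(P,\Delta,\bar f)$ be as in Lemma \ref{lem:minimal}(ii), and write $\bar\alpha$ for $\bar f(\alpha)$. Every permutation of $I$ or of $C$ is a partial automorphism, so $\bar I$ and $\bar C$ are permutable, and Proposition \ref{prop:primitive} applies. We treat its two cases in turn.

\subsection{The case where $P$ is large base}

Here $G$ acts on a set $\Lambda$ as in Section \ref{sect:local}. Let $G^0$ be the subgroup preserving every part $\Lambda_j$. Since $l<a$, the group $G^0\cap G_{f(I)}$ induces at least $\Alt(I)$ on $I$.

\begin{lem}\label{lem:disjoint}
Let $T$ be an equivariant map with $|T_j(\omega)|<m/2$ for all $\omega$ and $j$. Then the sets $T_\alpha:=T(f(\alpha))$, for $\alpha\in V$, are pairwise disjoint, and $a|T_j(\omega)|\le m$ for all $\omega$ and $j$.
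\end{lem}

\begin{proof}
By \eqref{eq:count}, $|T_\alpha|\le0.64a$. The family of sets $\{\alpha\in I:\lambda\in T_\alpha\}$, for $\lambda\in\Lambda$, is invariant under $\Sym(I)$. If it had a member of size $r$ with $2\le r\le a-1$, then $|T_\alpha|\ge\binom{a-1}{r-1}\ge a-1$, which is false. So any two of the sets $T_\alpha$ with $\alpha\in I$ meet in the same set $K$.

Each vertex $\gamma\notin I$ forms an independent triple with two vertices $\alpha,\beta\in I$. A partial automorphism maps this triple into $I$, so $|T_\alpha\cap T_\beta\cap T_\gamma|=|K|$, and hence $K\subseteq T_\gamma$. In the same way, $T_\alpha\cap T_\beta=K$ for all distinct nonadjacent $\alpha,\beta$.

Since $G^0\cap G_{f(I)}$ is transitive on $I$, the number $\pi_j=|(T_\alpha\setminus K)\cap\Lambda_j|$ is the same for all $\alpha\in I$. Thus $a\pi_j\le m$, so $\binom{m}{\pi_j}\ge a^{\pi_j}$, and \eqref{eq:count} gives $|\Omega|\ge a^\pi$, where $\pi=\sum_j\pi_j$. If $T_\alpha\cap T_\beta\ne K$ for one edge, then this holds for every edge, and $T_\nu\setminus K$ meets $\lfloor a/2\rfloor$ disjoint sets. Then $\pi=|T_\nu\setminus K|\ge\lfloor a/2\rfloor$, which makes $|\Omega|$ too large.

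So all pairwise intersections equal $K$, and $K=\varnothing$ by Lemma \ref{lem:minimal}(iii). The last assertion follows from $a\pi_j\le m$ and the transitivity of $G$.
\end{proof}

\begin{lem}\label{lem:case1}
Case {\rm(1)} of Proposition \ref{prop:primitive} does not occur.
\end{lem}

\begin{proof}
The block containing $\omega$ is an $l$-tuple of $k$-sets; let $T(\omega)\subseteq\Lambda$ be their union. By Lemma \ref{lem:disjoint}, the $n$ sets $T_\alpha$ are disjoint. Each of them meets every $\Lambda_j$, so $m\ge n$.

We claim that $G$ has supports. It suffices to consider $\omega=f(\alpha)$ with $\alpha\in I$. The group $H$ induced on $\Lambda_j$ by $A(\Lambda_j)_\omega$ has index at most $|\Omega|$ in $\Alt(\Lambda_j)$. If $m\ge1.1a$, then Lemma \ref{lem:support}(i) applies.

Suppose that $m<1.1a$, and let $H_1$ be the group induced on $\Lambda_j$ by $G^0_\omega$. A subgroup of $H_1$ induces $A_{a-1}$ on the disjoint sets $T_\beta\cap\Lambda_j$ with $\beta\in I\setminus\{\alpha\}$. By Lemma \ref{lem:support}(ii), $H_1$ has a support, say with complement $O$. Now $H$ is normal in $H_1$, and $H\cap\Alt(O)$ has index at most $|\Omega|<|\Alt(O)|$ in $\Alt(O)$. Hence $H\ge\Alt(O)$, and the claim follows.

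By Lemma \ref{lem:disjoint} applied to $S$, distinct vertices are mapped to points that are apart, and $m\ge a\sigma$, where $\sigma=\max_j|S_j(\omega)|$. Since $G_\omega$ preserves $T(\omega)$, no $S_j(\omega)$ is empty. So there are at least $m$ different supports, and each belongs to at most
\[ F=|\Omega|/m\le2^{n-7} \]
points. If $\sigma=1$, then $m-3\sigma\ge n-3$. If $\sigma\ge2$, then $m-3\sigma\ge2(a-3)\ge n$. In either case $m-3\sigma>3+\log F$, and Corollary \ref{cor:quotient} contradicts minimality.
\end{proof}

\subsection{The case where $P$ acts on an affine space over $\F_2$}

Let $b=|\Omega|/|\Delta|$ be the size of a block.

\begin{lem}\label{lem:span}
The affine spans of $\bar I$ and $\bar C$ have dimension at least $a-2$ and $t-2$, respectively. In particular, $d\ge a-2$ and $b\le n2^{t-1}$.
\end{lem}

\begin{proof}
The subsets $X\subseteq I$ of even size with $\sum_{\alpha\in X}\bar\alpha=0$ form a $\Sym(I)$-invariant subspace of $\F_2^I$. It contains no $2$-subset, since $\bar f$ is injective. Adding a member other than $\varnothing$ or $I$ to its image under a suitable transposition would produce a $2$-subset. So this subspace has dimension at most $1$, which gives the bound for $\bar I$. The same argument applies to $\bar C$. Finally, $b\le n2^{n-7}/2^{a-4}=n2^{t-1}$.
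\end{proof}

For $J\subseteq I$, the \textit{trace} of $\omega\in\Omega$ on $J$ is the set of $\alpha\in J$ for which $(\omega,f(\alpha))$ lies in the orbit of the edges. Because the realization is separating, the trace of $f(\nu)$ is the set of neighbors of $\nu$ in $J$. Because $J$ is permutable, every subset of $J$ of that size is the trace of a point in the $G_{f(J)}$-orbit of $f(\nu)$.

\begin{lem}\label{lem:case2c}
Case {\rm(2c)} of Proposition \ref{prop:primitive} does not occur.
\end{lem}

\begin{proof}
Let $\alpha,\beta\in I$ be distinct. The vector $\bar\beta-\bar\alpha$ determines a partition of the $c$ coordinates into parts of sizes $w\le c-w$. Its stabilizer has a section $A_{a-2}$, so $c-w\ge a-2$. As $c\le d+2\le n+\log n$, we get $w=O(t)$. Hence at most $bc^w=2^{o(n)}$ points $\omega$ have $(f(\alpha),\omega)$ in the orbit of the nonadjacent pairs.

On the other hand, every point in the $G_{f(I)}$-orbit of $f(\nu)$ whose trace on $I$ omits $\alpha$ has this property. There are at least $\binom{a-1}{\lfloor a/2\rfloor}$ such points, a contradiction.
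\end{proof}

For the two remaining cases, put $h=\lceil\sqrt n\rceil$, and choose $J\subseteq I$ of size $2h+1$ containing exactly $h$ neighbors of $\nu$. Let $\mathcal O$ be the $G_{f(J)}$-orbit of $f(\nu)$, let $\bar{\mathcal O}$ be its image in $\Delta$, and let $M$ be the image of $G_{(f(J))}$ in $P$.

\begin{lem}\label{lem:traces}
The group $M$ contains every subgroup of $P_{(\bar J)}$ that is a simple classical group of dimension at least $n/2$ over $\F_2$. Moreover, more than $12$ orbits of $M$ meet $\bar{\mathcal O}$.
\end{lem}

\begin{proof}
The index of $M$ in $P_{(\bar J)}$ is at most $b^{2h+1}=2^{o(n)}$, so the first assertion follows from Lemma \ref{lem:classical}(ii). If the second failed, then at most $12b$ orbits of $G_{(f(J))}$ would meet $\mathcal O$. The trace on $J$ is constant on each of these orbits, whereas the points of $\mathcal O$ have $\binom{2h+1}{h}\ge3^h>12b$ different traces.
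\end{proof}

\begin{lem}\label{lem:case2a}
Case {\rm(2a)} of Proposition \ref{prop:primitive} does not occur.
\end{lem}

\begin{proof}
Let $Z$ be the linear span of $\bar J$ if $P=\GL(E)$, and its affine span otherwise, in which case we choose the origin in $Z$. Some element of $P$ fixes $\bar J$ pointwise and maps $\bar\nu$ to $\bar\nu'$, so $\bar\nu\notin Z$. Hence $\bar{\mathcal O}\subseteq E\setminus Z$.

By Lemma \ref{lem:traces}, $M$ contains $\SL(W)$, acting trivially on $Z$, for every complement $W$ of $Z$. Two points in distinct nonzero cosets of $Z$ lie in a common complement, and so in the same $M$-orbit. Two points in the same nonzero coset are both equivalent to any point of a different nonzero coset. Thus $M$ is transitive on $E\setminus Z$, contrary to Lemma \ref{lem:traces}.
\end{proof}

\begin{lem}\label{lem:case2b}
Case {\rm(2b)} of Proposition \ref{prop:primitive} does not occur.
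\end{lem}

\begin{proof}
The value $B(\bar\beta-\bar\alpha,\bar\gamma-\bar\alpha)$ is symmetric in $\alpha,\beta,\gamma$ and is invariant under $P$. For distinct vertices it therefore depends only on the number $i$ of edges in the triple; call it $\kappa_i$. The values on the four triples in any $4$-set have sum zero. An induced $K_{1,3}$ gives $\kappa_0=\kappa_2$, and a triangle together with an isolated vertex gives $\kappa_1=\kappa_3$.

If $\kappa_0=0$, then the differences of points of $\bar I$ span a totally isotropic subspace. By Lemma \ref{lem:span}, $d\ge2(a-2)$, which makes $|\Delta|$ too large. So $\kappa_0=1$. A zero-diagonal matrix of even order with all other entries $1$ is invertible over $\F_2$. Hence, for any subset of $I$ of odd size $r$, the differences span a nondegenerate subspace of dimension $r-1$. In particular, $I$ provides a nondegenerate subspace $U$ of dimension at least $a-2$.

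Suppose that $\kappa_3=0$. Then the differences of points of $\bar C$ span a totally isotropic subspace of dimension at least $t-2$. This subspace lies in $U^\perp$, since
\[ B(\bar\gamma-\bar\gamma',\bar\alpha-\bar\alpha')=\kappa_1+\kappa_1=0 \]
for distinct $\gamma,\gamma'\in C$ and $\alpha,\alpha'\in I$. Therefore $d\ge(a-2)+2(t-2)=n+t-8$, and $|\Delta|\ge2^{n+t-10}>n2^{n-7}$, a contradiction.

So every $\kappa_i$ equals $1$. Take a point $x\in\bar J$ as origin, and let $Q$ and $u$ be as in (2b). The span $W_0$ of $\bar J$ is nondegenerate of dimension $2h$, so we can write $E=W_0\perp W_1\perp W$ with $\dim W_1\le2$ and $u\in W_0+W_1$. Every $y\in\bar{\mathcal O}$ satisfies $B(y,z)=1$ for all $z\in\bar J\setminus\{x\}$, so all points of $\bar{\mathcal O}$ have the same component in $W_0$.

By Lemma \ref{lem:traces}, $M$ contains the simple group $\Or(Q|_W)'$, acting trivially on $W_0+W_1$. This group has three orbits on $W$: the zero vector, the nonzero singular vectors, and the nonsingular vectors. Hence at most $3|W_1|\le12$ orbits of $M$ meet $\bar{\mathcal O}$, contrary to Lemma \ref{lem:traces}.
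\end{proof}

Every case has now been eliminated.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound is Proposition \ref{prop:upper}. By Proposition \ref{prop:primitive} and Lemmas \ref{lem:case1}, \ref{lem:case2c}, \ref{lem:case2a}, and \ref{lem:case2b}, a minimal realization of $\Gamma_n$ has more than $n2^{n-7}$ points. Hence $\eppa(\Gamma_n)>n2^{n-7}$.
\end{proof}

\section{Witnesses for a random graph}\label{sect:random}

A random graph has no large independent set, so Proposition \ref{prop:primitive} is of no use. We replace it by a counting argument, in the spirit of the bound on the minrank of a random graph in \cite{GRW}.

Fix $p\in(0,1)$, and let $\Gamma$ be the random graph on $V$, where $|V|=n$. Put $\theta=-\log\max\{p,1-p\}$, so that any prescribed pattern of adjacencies on $r$ pairs has probability at most $2^{-\theta r}$. Let $H_2$ be the binary entropy function, and recall that $\sum_{i\le xr}\binom ri\le2^{H_2(x)r}$ for $x\le1/2$.

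\begin{lem}\label{lem:one}
There is $\varepsilon>0$ such that the following holds for large $n$. If $P\le\Sym(\Delta)$ has $I(P)\le\varepsilon n$ and $f:V\to\Delta$ is injective, then $(P,\Delta,f)$ is a realization of $\Gamma$ with probability at most $2^{-\theta n^2/20}$.
\end{lem}

\begin{proof}
Choose $\eta,\varepsilon\in(0,1/2)$ with $H_2(\eta)\le\theta/2$ and $H_2(\varepsilon)<\eta/10$, and put $q=\lfloor n/3\rfloor$. For $X\subseteq V$, let $\operatorname{cl}(X)$ be the set of $\alpha\in V$ such that $P_{(f(X))}$ fixes $f(\alpha)$. Every such closure is the closure of at most $\varepsilon n$ vertices, so there are at most $2^{H_2(\varepsilon)n}$ closures. A random $q$-subset of $V$ misses a given set of size at least $\eta q$ with probability at most $e^{-\eta q^2/n}\le2^{-\eta n/10}$. Hence some $q$-subset $U$ meets every closure of size at least $\eta q$.

Fix disjoint $q$-subsets $X,R$ of $V\setminus U$, and condition on the edges between $U$ and $X$. For $\alpha\in U$ and $Y\subseteq X$, let $X(\alpha,Y)$ be the subset of $X$ on which $Y$ agrees with the neighborhood of $\alpha$. Define
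\[ \mathcal Y=\{Y\subseteq X:\alpha\notin\operatorname{cl}(X(\alpha,Y))\text{ for all }\alpha\in U\}. \]
Let $Y$ be the set of neighbors in $X$ of a vertex $\rho\in R$. The map fixing $X(\alpha,Y)$ and sending $\alpha$ to $\rho$ is a partial automorphism. So if $(P,\Delta,f)$ is a realization, then $Y\in\mathcal Y$.

Let $W\subseteq X$ have size at least $\eta q$, and choose $\alpha\in U\cap\operatorname{cl}(W)$. No member of $\mathcal Y$ agrees with the neighborhood of $\alpha$ on all of $W$, so $\mathcal Y$ does not shatter $W$. The Sauer--Shelah lemma \cite{Sauer} now gives $|\mathcal Y|\le\sum_{i<\eta q}\binom qi\le2^{\theta q/2}$. Thus each $\rho\in R$ has $Y\in\mathcal Y$ with probability at most $2^{-\theta q/2}$. These events are independent, and $q^2/2\ge n^2/20$.
\end{proof}

\begin{lem}\label{lem:generic}
There is $\delta\in(0,1/20]$ such that the following hold with probability tending to $1$.
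\begin{itemize}
\item[(i)] Both $\Gamma$ and its complement are connected.
\item[(ii)] Let $D$ be the set of neighbors, or the set of nonneighbors, of a vertex. Then $|D|>\delta n$. Moreover, there do not exist subsets $X_\beta$ $(\beta\in D)$ of a set of size at most $\delta n$ and an integer $\mu$ such that the edges within $D$ are exactly the pairs with $|X_\beta\cap X_\gamma|=\mu$.
\item[(iii)] If $(P,\Delta,f)$ is a realization with $P$ primitive, $f$ injective, and $|\Delta|\le2^{\delta n}$, then $P$ is large base.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is standard. Put $p_0=\min\{p,1-p\}$, and choose $\delta\le\min\{1/20,\theta p_0/10,\varepsilon/5\}$ with $c_0\delta^2+\delta<\theta/20$.

With probability tending to $1$, every set $D$ in (ii) has size $r\ge p_0n/2$. Given $D$, at most $(\delta n+2)2^{\delta nr}$ graphs on $D$ have the forbidden form, and each has probability at most $2^{-\theta r(r-1)/2}$. Since $\delta n\le\theta r/5$, a union bound over the $2n$ sets $D$ gives (ii).

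By Lemma \ref{lem:few}, there are at most $2^{(c_0\delta^2+\delta)n^2}$ triples that could violate (iii), and each has $I(P)\le\varepsilon n$. Lemma \ref{lem:one} and a union bound give (iii).
\end{proof}

\begin{lem}\label{lem:sunflower}
Suppose that $\Gamma$ satisfies Lemma \ref{lem:generic}. Let $(G,\Omega,f)$ be a realization, and let $T$ be an equivariant map whose values have size at most $\delta n$. Then any two of the sets $T_\alpha:=T(f(\alpha))$ meet in the same set.
\end{lem}

\begin{proof}
Fix $\alpha$, let $D$ be its set of neighbors or of nonneighbors, and put $X_\beta=T_\alpha\cap T_\beta$ for $\beta\in D$. Partial automorphisms on two and three vertices show that the sets $X_\beta$ have a common size $\lambda$, and that $|X_\beta\cap X_\gamma|$ depends only on whether $\beta\sim\gamma$. By Lemma \ref{lem:generic}(ii), this intersection has a constant size $\mu$.

If $\mu<\lambda$, then the Gram matrix of the characteristic vectors of the $X_\beta$ is positive definite, as in the proof of Fisher's inequality. This gives $|D|\le|T_\alpha|\le\delta n$, which is false. So the sets $X_\beta$ are all equal.

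By connectivity, $T_\alpha\cap T_\beta$ is one fixed set for all adjacent pairs and one fixed set for all nonadjacent pairs. Each of these two sets lies in every $T_\alpha$, so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Let $n$ be large, let $\Gamma$ satisfy Lemma \ref{lem:generic}, and suppose that a minimal realization $(G,\Omega,f)$ has $|\Omega|\le2^{\delta n}$. The primitive quotient in Lemma \ref{lem:minimal}(ii) is large base. Define $\Lambda$ and $T$ as in the proof of Lemma \ref{lem:case1}. Since $\binom mk\ge2^k$, we have $|T(\omega)|=kl\le\delta n$.

By Lemma \ref{lem:sunflower}, the $n$ distinct sets $T_\alpha$ meet pairwise in one set $K$. For some $j$, the disjoint sets $(T_\alpha\setminus K)\cap\Lambda_j$ have common size $k-|K\cap\Lambda_j|>0$. Hence $m\ge n$.

By Lemma \ref{lem:support}(i), $G$ has supports, and $|S(\omega)|\le\delta n$ by \eqref{eq:count}. Lemmas \ref{lem:sunflower} and \ref{lem:minimal}(iii) show that distinct vertices are mapped to points that are apart. Corollary \ref{cor:quotient}, with $\sigma=\lfloor\delta n\rfloor$ and $F=2^{\delta n}$, now contradicts minimality. Therefore $\eppa(\Gamma)>2^{\delta n}$. The last assertion of the theorem follows on taking $p=1/2$ and using Proposition \ref{prop:upper}.
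\end{proof}

\begin{thebibliography}{99}

\bibitem{Asch} M. Aschbacher, On the maximal subgroups of the finite classical groups, \textit{Invent. Math.} 76 (1984).

\bibitem{Babai} L. Babai, Graph isomorphism in quasipolynomial time, \textit{Proc. 48th ACM Symposium on Theory of Computing} (2016); full version arXiv:1512.03547.

\bibitem{BCHK} D. Bradley-Williams, P. J. Cameron, J. Hubi\v{c}ka, and M. Kone\v{c}n\'y, EPPA numbers of graphs, \textit{J. Combin. Theory Ser. B} 170 (2025).

\bibitem{DM} J. D. Dixon and B. Mortimer, \textit{Permutation Groups}, Springer, 1996.

\bibitem{GRW} A. Golovnev, O. Regev, and O. Weinstein, The minrank of random graphs, \textit{IEEE Trans. Inform. Theory} 64 (2018).

\bibitem{HL} B. Herwig and D. Lascar, Extending partial automorphisms and the profinite topology on free groups, \textit{Trans. Amer. Math. Soc.} 352 (2000).

\bibitem{HHLS} W. Hodges, I. Hodkinson, D. Lascar, and S. Shelah, The small index property for $\omega$-stable $\omega$-categorical structures and for the random graph, \textit{J. London Math. Soc.} 48 (1993).

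\bibitem{Hr} E. Hrushovski, Extending partial isomorphisms of graphs, \textit{Combinatorica} 12 (1992).

\bibitem{HKN} J. Hubi\v{c}ka, M. Kone\v{c}n\'y, and J. Ne\v{s}et\v{r}il, All those EPPA classes (strengthenings of the Herwig--Lascar theorem), \textit{Trans. Amer. Math. Soc.} 375 (2022).

\bibitem{KRD} V. Kelsey and C. M. Roney-Dougal, On relational complexity and base size of finite primitive groups, \textit{Pacific J. Math.} 318 (2022).

\bibitem{KL} P. Kleidman and M. Liebeck, \textit{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{Liebeck} M. W. Liebeck, On the orders of maximal subgroups of the finite classical groups, \textit{Proc. London Math. Soc.} 50 (1985).

\bibitem{LPS} M. W. Liebeck, C. E. Praeger, and J. Saxl, On the O'Nan--Scott theorem for finite primitive permutation groups, \textit{J. Austral. Math. Soc. Ser. A} 44 (1988).

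\bibitem{PrS} C. E. Praeger and J. Saxl, On the orders of primitive permutation groups, \textit{Bull. London Math. Soc.} 12 (1980).

\bibitem{PyS} L. Pyber and A. Shalev, Asymptotic results for primitive permutation groups, \textit{J. Algebra} 188 (1997).

\bibitem{Sauer} N. Sauer, On the density of families of sets, \textit{J. Combin. Theory Ser. A} 13 (1972).

\bibitem{SS} A. Schaefer and E. Swartz, Graphs that contain multiply transitive matchings, arXiv preprint, 2017.

\end{thebibliography}

\end{document}
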